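\documentclass{article}
\title{Coloring finite sets by coloring pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand\oo{{\omega}}
\newcommand\rest{{\,|\,}}
\newcommand\pf{\noindent{\bf Proof}\ \ }
\newcommand\qed{\hfill\framebox[7pt]{\rule{0pt}{1pt}}\bigskip}

\begin{document}
\maketitle

\begin{abstract}
Komj\'ath and Shelah proved, for $1\leq n<\oo$, the consistency of
$2^\oo=\oo_n$ together with a coloring $F:[\oo_n]^{<\oo}\to\oo$ under
which no finite set has more than $2^n-1$ decompositions into two
different sets of equal color. We give a short proof without historic
forcing. Only a coloring of pairs is forced, and $F$ is explicitly
defined from it.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Given $F:[\oo_n]^{<\oo}\to\oo$, call an unordered pair $\{H,K\}$ a
{\sl decomposition} of $A$ if $A=H\cup K$, $H\neq K$, and $F(H)=F(K)$.
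In \cite{KS1} Komj\'ath and Shelah showed that some finite set always
has at least $2^n-1$ decompositions, and that this is best possible for
$n=1$. The main theorem of \cite{KS2} says that for each $n$ it is
consistently best possible, with $2^\oo=\oo_n$. Here we reprove that
theorem. (The larger lower bound obtained in \cite{KS2} from GCH will
not concern us.)

The proof in \cite{KS2}, the only earlier one we know of, uses the
historic forcing of \cite{BS} and \cite{SS}. Its conditions color all
subsets of a finite set, and are generated by repeated amalgamations of
isomorphic conditions. Their properties are established by inductions
on this history, the bound itself by a double induction. We force only
a function on pairs, by its finite approximations. Apart from a lower
bound on its values it has to meet a single requirement, and
conditions need not be isomorphic to be amalgamated. The bound then
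comes from a direct count: a decomposition is determined by the way it
divides certain critical pairs, and there are at most $n$ of those.

Several ingredients are borrowed. Lemma 1 is one direction of
Kuratowski's theorem \cite{Ku}; we include its proof. Amalgamating
conditions which avoid a countable closure of their common part is an
idea of \cite{KS2} and \cite{GS}. The use of reals to match the points
of two sets of equal color comes from the case $n=1$ in \cite{KS1}.
Gilchrist and Shelah \cite{GS}, who force a coloring of pairs by the
historic method, use the observation that if only one pair of a set
crosses an amalgamation, then the other points lie in the common part.
Our requirement (b) is chosen so that this observation is all that is
needed to preserve it.

\bigskip
\noindent{\bf Notation}
By $[S]^k$, $[S]^{<\oo}$, $[S]^{\leq\oo}$ we denote the families of
$k$-element, finite, and countable subsets of $S$, respectively. For a
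function $\rho$ on pairs, $\rho(x,y)$ means $\rho(\{x,y\})$. If
$x\neq y$ are in ${}^\oo2$, then $\Delta(x,y)$ is the least $k$ with
$x(k)\neq y(k)$. So the restrictions $x\rest m$ and $y\rest m$ are
equal exactly when $m\leq\Delta(x,y)$.

\section{The consistency result}

\begin{thm}[Komj\'ath, Shelah]
Let $1\leq n<\oo$. It is consistent that $2^\oo=\oo_n$ and, for some
$F:[\oo_n]^{<\oo}\to\oo$, every finite $A\subseteq\oo_n$ has at most
$2^n-1$ decompositions.
\end{thm}

\begin{lem}[Kuratowski]
If $k<\oo$ and $|X|\leq\aleph_k$, then there is a function
$\Phi:[X]^k\to[X]^{\leq\oo}$ such that every $T\in[X]^{k+1}$ has an
element $x$ with $x\in\Phi(T-\{x\})$.
\end{lem}

\pf
For $k=0$ take $\Phi(\emptyset)=X$. For $k>0$ well order $X$ in type
at most $\oo_k$. By induction, the set of predecessors of each
$z\in X$ carries a function $\Phi_z$ as required for $k-1$. Put
$\Phi(R)=\Phi_z(R-\{z\})$, where $z=\max(R)$. If $T\in[X]^{k+1}$ and
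$z=\max(T)$, then some $x\in T-\{z\}$ lies in
$\Phi_z(T-\{z,x\})=\Phi(T-\{x\})$.
\qed

Start with a model of $2^\oo=\oo_n$, for instance the one obtained by
adding $\aleph_n$ Cohen reals to a model of GCH. Let $X$ be the set
${}^\oo2$ of this model, and fix $\Phi:[X]^n\to[X]^{\leq\oo}$ as in
Lemma 1. As $|X|=\aleph_n$, we may color the finite subsets of $X$ in
place of those of $\oo_n$.

\bigskip
\noindent{\bf Definition}
Let $S\subseteq X$ and $\rho:[S]^2\to\oo$. A pair contained in
$B\subseteq S$ is the {\sl peak} of $B$ if its $\rho$-value is strictly
larger than that of every other pair contained in $B$. We call $\rho$
{\sl good} if the following hold for all distinct $x,y\in S$.
\begin{itemize}
\item[(a)] $\rho(x,y)\geq\Delta(x,y)$.
\item[(b)] If $R\in[S-\{x,y\}]^n$ and $\{x,y\}$ is the peak of
$R\cup\{x,y\}$, then $x\notin\Phi(R)$.
\end{itemize}

Let $P$ consist of all $(s,f)$ with $s\in[X]^{<\oo}$ and
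$f:[s]^2\to\oo$ good, ordered by extension.

\begin{lem}
Let $(s,f),(t,g)\in P$ and $D=s\cap t$. Assume that $f$ and $g$ agree
on $[D]^2$, and that $\Phi(R)\cap(s\cup t)\subseteq D$ for every
$R\in[D]^n$. Then $(s,f)$ and $(t,g)$ are compatible.
\end{lem}

\pf
Choose $M<\oo$ above all values of $f$ and $g$, and above all values of
$\Delta$ on $[s\cup t]^2$. Extend $f\cup g$ by giving the value $M$ to
every pair with one point in $s-t$ and the other in $t-s$. Then (a)
holds. Assume that (b) fails for $x$, $y$, $R$, and put
$B=R\cup\{x,y\}$. As $f$ and $g$ are good, $B$ meets both $s-t$ and
$t-s$, so it contains a pair of value $M$. The peak $\{x,y\}$ must then
be the only such pair in $B$. Therefore $x,y\notin D$ and
$R\subseteq D$, and $x\in\Phi(R)$ contradicts the assumption.
\qed

\begin{lem}
The poset $P$ is ccc, and for each $z\in X$ the conditions $(s,f)$ with
$z\in s$ form a dense set.
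\end{lem}

\pf
Given $\aleph_1$ conditions $(s,f)$, we may assume that the sets $s$
form a $\Delta$-system with root $D$, and that the functions $f$ agree
on $[D]^2$. The countable set $\bigcup\{\Phi(R):R\in[D]^n\}$ meets only
countably many of the disjoint sets $s-D$. By Lemma 2, any two of the
remaining conditions are compatible.

If $z\notin s$, apply Lemma 2 to $(s,f)$ and $(\{z\},\emptyset)$. Here
$[D]^n$ is empty, as $D=\emptyset$ and $n\geq1$.
\qed

Force with $P$. Cardinals are preserved, and $2^\oo=\oo_n$ remains
true because $P$ is ccc and
$|P|^{\aleph_0}=\aleph_n$ in the ground model. The union of the
functions in the generic filter is a good function $\rho:[X]^2\to\oo$,
and $\Phi$ keeps the property in Lemma 1. We work in the extension from
now on, and make no further use of forcing.

\bigskip
For a finite $H\subseteq X$ let $m=m(H)$ be the least natural number
larger than all values of $\rho$ on $[H]^2$. By (a), the map
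$x\mapsto x\rest m$ is one-to-one on $H$. Let the color $F(H)$ code
the number $m$, the set $\{x\rest m:x\in H\}$, and the function
$$
\{x\rest m,\,y\rest m\}\mapsto\rho(x,y)\qquad(\{x,y\}\in[H]^2).
$$
There are only countably many possibilities for these data, so we get
a function $F:[X]^{<\oo}\to\oo$.

Fix a finite $A\subseteq X$ which has a decomposition. Call a set a
{\sl half} if it is one of the two members of a decomposition of $A$.

\begin{lem}
Let $\{H,K\}$ be a decomposition of $A$ and $m=m(H)$. The pairs
$\{x,y\}\in[A]^2$ with $\Delta(x,y)\geq m$ are disjoint, there is at
least one of them, and $H$ is obtained from $A$ by omitting one point
of each. Let $\sigma_H$ exchange the points in each of these pairs and
fix the rest of $A$. Then $\sigma_H$ maps $H$ onto $K$, and
$$
\rho(\sigma_H(x),\sigma_H(y))=\rho(x,y)<m\qquad(\{x,y\}\in[H]^2).
$$
\end{lem}

\pf
As $F(H)=F(K)$, the map $x\mapsto x\rest m$ is one-to-one on $H$ and on
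$K$, with the same range. So each class of the equivalence relation
$x\rest m=y\rest m$ on $A$ is either a single point of $H\cap K$, or
consists of one point of $H-K$ and one of $K-H$. The second case occurs
since $H\neq K$. The displayed formula holds as $\sigma_H$ preserves
$x\rest m$, and $F(H)$, $F(K)$ code the same function.
\qed

In particular $H$ determines $K$, so there are twice as many halves as
decompositions.

Choose a half $H^*$ with $m(H^*)$ least. Let $e_1,\dots,e_r$ be the
disjoint pairs which Lemma 4 associates with $H^*$, and write
$d_j=\Delta(e_j)$. We number them so that
$$
d_1\geq d_2\geq\cdots\geq d_r\geq m(H^*).
$$
The pairs associated with any half $H$ are the $e_j$ with
$d_j\geq m(H)$. Hence for some $k\geq1$ the set $H$ {\sl splits}
$e_1,\dots,e_k$, that is, contains just one point of each, and $H$
contains all points of $A$ outside these $k$ pairs.

\bigskip
\noindent{\bf Definition}
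The pair $e_j$ is {\sl critical} if there are halves $H$, $H'$ for
which $j$ is the least index with $H\cap e_j\neq H'\cap e_j$.

\begin{lem}
If $e_j$ is critical and $i<j$, then $\rho(u,v)<d_j$ for all
$u\in e_i$, $v\in e_j$.
\end{lem}

\pf
Let $H$, $H'$ witness that $e_j$ is critical. One of them, say $H$,
splits $e_j$, and therefore splits $e_i$ as well. Write
$e_i=\{x,x'\}$ and $e_j=\{y,y'\}$ with $x,y\in H$. Then
$H'\cap e_i=\{x\}$ and $y'\in H'$. Lemma 4 for $H$ gives
$$
\rho(x',y')=\rho(x,y)<m(H)\leq d_j.
$$
If $H'$ splits $e_j$, then in the same way
$\rho(x',y)=\rho(x,y')<m(H')\leq d_j$. Otherwise $x,y,y'\in H'$, and
$\sigma_{H'}$ sends $x$ to $x'$ while fixing $y$ and $y'$. Then
$\rho(x',y)=\rho(x,y)$ and $\rho(x,y')=\rho(x',y')$, so again all four
values are below $d_j$.
\qed

\begin{lem}
There are at most $n$ critical pairs.
\end{lem}

\pf
Assume that $e_j$ is critical for all $j\in J$, where $|J|=n+1$. Let
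$x_j$ be the point of $e_j$ in $H^*$, and put $T=\{x_j:j\in J\}$. By
Lemma 1 there is a $j\in J$ with $x_j\in\Phi(T-\{x_j\})$. Let $y$ be
the other point of $e_j$. The pairs contained in $T$ have
$\rho$-values below $m(H^*)\leq d_j$. For $i\in J-\{j\}$, Lemma 5 gives
$\rho(x_i,y)<d_{\max(i,j)}\leq d_j$. But $\rho(x_j,y)\geq d_j$ by (a).
So $\{x_j,y\}$ is the peak of $T\cup\{y\}$, contrary to (b).
\qed

It remains to count the halves. Two different halves differ on some
$e_j$, and the first such pair is critical. So a half is determined by
its intersections with the critical pairs. The pair $e_1$ is critical,
as the two members of a decomposition differ on it. Thus every half
splits the first $\ell$ critical pairs, for some $1\leq\ell\leq n$, and
contains the others. There are therefore at most
$$
2+4+\cdots+2^n=2\,(2^n-1)
$$
halves, and $A$ has at most $2^n-1$ decompositions. This proves
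Theorem 1.
\qed

\end{document}
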